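\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\z}{\zeta}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Local-global divisibility on algebraic tori without cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

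\begin{abstract}
Let $p$ be an odd prime. Alessandr\`i, Chiriv\`i and Paladino proved that
the local-global divisibility by $p^n$ holds on tori of dimension less than
$p-1$ and that, for $n\geq 2$, it can fail in every dimension from $p-1$
on. We give a short, self-contained proof of their theorem. The
counterexample is the explicit point $(1-\sqrt[p]{1-\z_p})^{p^n}$ on a norm
one torus over $\Q(\z_p)$. It is verified with Kummer theory and Hensel's
lemma, and it needs no extension of the base field. We also give a direct
proof of their criterion for tori of dimension less than $3(p-1)$.
\end{abstract}

\medskip
\textbf{Mathematics Subject Classification (2020)}: 11G35, 14G05, 11R18.

\section{Introduction}

Let $\mathcal G$ be a commutative algebraic group over a number field $k$
and let $q$ be a positive integer. We call a point $P\in\mathcal G(k)$
\emph{locally divisible by $q$} if $P\in q\,\mathcal G(k_v)$ for all but
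finitely many places $v$ of $k$, where $k_v$ is the completion at $v$.

\begin{Problem}[Dvornicich and Zannier, \cite{DZ1}]\label{prob}
Does every point of $\mathcal G(k)$ that is locally divisible by $q$ belong
to $q\,\mathcal G(k)$?
\end{Problem}

When the answer is yes, one says that the \emph{local-global divisibility
by $q$ holds for $\mathcal G(k)$}. For $\Gm$ the question is settled by the
Grunwald--Wang theorem (see \cite{AT}). The standard exception is the
number $16$, which is locally an eighth power without being one in $\Q$
(see \cite{Trost,Wang}). For general $\mathcal G$, Dvornicich and Zannier
introduced a group ${\rm H}^1_{\rm loc}$ whose vanishing gives a positive
answer \cite{DZ1}, and whose non-vanishing gives a counterexample over some
finite extension of $k$ \cite{DZ3}. The survey \cite{DP} describes the
results obtained in this way for elliptic curves and abelian varieties.

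\bigskip
For tori and $q=p$ an odd prime, the answer is positive in dimension at
most $2(p-1)$ by \cite{DZ1}. Illengo \cite{Ill} extended this to dimension
less than $3(p-1)$ and showed that his bound is sharp. Higher powers of $p$
were treated by Alessandr\`i, Chiriv\`i and Paladino \cite{ACP}. Our
purpose is to give a simpler proof of their main theorem, in the following
form.

\begin{theorem}[cf.\ {\cite[Theorem 1.2]{ACP}}]\label{thm:1}
Fix an odd prime $p$ and a primitive $p$--th root of unity $\z_p$.
\begin{itemize}
\item[(a)] For every torus $T$ of dimension $r<p-1$ over a number field $k$
and every $n\geq 1$, the local-global divisibility by $p^n$ holds for
$T(k)$.
\item[(b)] Let $k=\Q(\z_p)$. In each dimension $r\geq p-1$ there is a torus
$T$ over $k$ such that, for every $n\geq 2$, the local-global divisibility
by $p^n$ fails for $T(k)$.
\end{itemize}
\end{theorem}

In \cite{ACP} the failure in (b) is obtained for $T(L)$, where $L$ is an
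unspecified finite extension of $k$. Here $L=k$.

Most of the work in \cite{ACP} goes into part (b). The authors take the
norm one torus of a Kummer extension $E/k$ of degree $p$ and compute the
Galois action on its $p^n$--torsion in matrices. They then construct a
cocycle, check its local conditions by means of Smith normal forms, and
apply the existence theorem of \cite{DZ3}. We keep their type of torus, but
replace all these steps with one observation: if $x\in E$ has norm $\z_p$,
then dividing the point $x^{p^n}$ by $p^n$ amounts to finding a $p^n$--th
root of unity of norm $\z_p$. For a suitable $E$, such a root of unity
exists locally but not globally. Part (a) rests on the same two facts as in
\cite{ACP}: the splitting field has degree prime to $p$, and
$(\Z/p^n\Z)^\times$ is cyclic. We apply them directly to the division
points.

Theorem \ref{thm:1} is proved in Sections \ref{prelim} and \ref{sec:1}. In
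Section \ref{sec:2}, which is not needed for it, we recover the other
theorem of \cite{ACP}.

\begin{theorem}[cf.\ {\cite[Theorem 1.3]{ACP}}]\label{thm:2}
Let $q=p^n$, with $p$ an odd prime and $n\geq1$, and let $\z_q$ be a
primitive $q$--th root of unity. Let $T$ be a torus of dimension $r<3(p-1)$
over a number field $k$, and let $k(T[q])$ be the field of definition of
its $q$--torsion points. If $[k(T[q])\cap k(\z_q):k]$ is prime to $p$, then
the local-global divisibility by $q$ holds for $T(k)$.
\end{theorem}

The argument in \cite{ACP} is an induction on $n$ starting from Illengo's
theorem. Ours treats all $n$ at once, so it also reproves Illengo's
positive result, which is the case $n=1$.

\section{Preliminary Results}\label{prelim}

Throughout the paper $p$ is an odd prime and $q=p^n$, with $n\geq 1$. In
this section $T$ is a torus of dimension $r$ over a number field $k$,
written additively, $P$ is a point of $T(k)$, and $F\subset\ov k$ is a
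finite extension of $k$. The set
\[
X=\{D\in T(\ov k)\mid qD=P\}
\]
is a coset of $T[q]\simeq(\Z/q\Z)^r$. The field $F(X)$ is a finite Galois
extension of $F$, and it contains $F(T[q])$ because every $q$--torsion
point is a difference of two points of $X$. Put $H_F=\Gal(F(X)/F)$.

The next two lemmas are the arguments behind
\cite[Propositions 2.1 and 2.5]{DZ1}, phrased in terms of fixed points.
They are not used for part (b) of Theorem \ref{thm:1}.

\begin{lemma}\label{lem:cheb}
If $P$ is locally divisible by $q$, then each element of $H_F$ fixes a
point of $X$, and $H_F$ acts faithfully on $T[q]$.
\end{lemma}

\begin{proof}
Let $g\in H_F$. By the \v{C}ebotarev density theorem, $g$ generates the
decomposition group of infinitely many places $w$ of $F(X)$. Choose such a
$w$ above a place $v$ of $k$ for which $P=qD$ with $D\in T(k_v)$. The
equation $qD=P$ has at most $q^r$ solutions over any field, so $X$ is the
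set of all its solutions in $T(F(X)_w)$. Thus $D\in X$, and $g$ fixes $D$
because $D$ is defined over $k_v$. If moreover $g$ is trivial on $T[q]$,
then it fixes every point of $D+T[q]=X$, so $g=1$.
\end{proof}

\begin{lemma}\label{lem:trace}
If $d=[F:k]$ is prime to $p$ and some point of $X$ is fixed by all of
$H_F$, then $P\in qT(k)$.
\end{lemma}

\begin{proof}
The fixed point $D$ lies in $T(F)$. Summing the equation $P=qD$ over the
$d$ embeddings of $F$ in $\ov k$ over $k$ gives $dP\in qT(k)$. Since
$\gcd(d,q)=1$, it follows that $P\in qT(k)$.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:1}

We begin with the counterexample, for which we use multiplicative notation.
Set
\[
\z=\z_p,\qquad k=\Q(\z),\qquad a=1-\z,\qquad E=k(\alpha)
\ \text{ with }\ \alpha^p=a,\qquad x=1-\alpha .
\]
For a field $F\supseteq k$ we write $E_F=E\otimes_kF$, and we denote by $N$
the norm from $E_F$ to $F$.

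\begin{lemma}\label{lem:field}
We have $[E:k]=p$, $N(\alpha)=a$ and $N(x)=\z$. Every root of unity of
$p$--power order in $E$ has norm $1$.
\end{lemma}

\begin{proof}
Since $N_{k/\Q}(a)=p$ is not a $p$--th power in $\Q$, the element $a$ is
not a $p$--th power in $k$. Hence $Y^p-a$ is irreducible, $[E:k]=p$, and
$N(c-\alpha)=c^p-a$ for all $c\in k$. Taking $c=0$ gives $N(\alpha)=a$,
because $p$ is odd. Taking $c=1$ gives $N(x)=\z$.

Suppose that $\z$ is a $p$--th power in $E$. By Kummer theory $\z=c^pa^i$,
with $c\in k^\times$ and $0\leq i<p$. Taking norms to $\Q$ shows that
$N_{k/\Q}(a)^i$ is a $p$--th power, so $i=0$. Then $c$ is a root of unity
of order $p^2$ in $\Q(\z)$, which is impossible. So the roots of unity of
$p$--power order in $E$ are the $\z^j$, and $N(\z^j)=\z^{jp}=1$.
\end{proof}

Let $T_0=R^{(1)}_{E/k}\Gm$ be the norm one torus of $E/k$. It has dimension
$p-1$, and $T_0(F)=\{y\in E_F^\times\mid N(y)=1\}$ for every field
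$F\supseteq k$.

\begin{proposition}\label{prop:point}
Let $q=p^n$ with $n\geq2$. Then $P=x^q$ lies in $T_0(k)$. It is a $q$--th
power in $T_0(k_v)$ for every finite place $v\nmid p$, but it is not a
$q$--th power in $T_0(k)$.
\end{proposition}

\begin{proof}
We have $N(P)=\z^q=1$. For a field $F\supseteq k$, the solutions of $y^q=P$
in $E_F$ are the elements $y=x/\omega$ with $\omega^q=1$, and
$N(y)=\z/N(\omega)$. Therefore
\begin{equation}\label{crit}
P \text{ is a $q$--th power in } T_0(F)
\iff
\text{some } \omega\in E_F \text{ has } \omega^q=1 \text{ and }
N(\omega)=\z .
\end{equation}
By Lemma \ref{lem:field} there is no such $\omega$ for $F=k$.

Let $v\nmid p$ be a finite place, with unit group $U\subset k_v^\times$ and
residue field $\kappa$. Both $a$ and $\z$ lie in $U$. By Hensel's lemma
$U/U^p\simeq\kappa^\times/\kappa^{\times p}$. This group is cyclic of order
dividing $p$, so the class of $a$ is either trivial or a generator. Hence
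one of the following holds.
\begin{itemize}
\item[(i)] \emph{The element $a$ is a $p$--th power in $k_v$.} Then $Y^p-a$
splits over $k_v$, so $E_{k_v}$ is a product of $p$ copies of $k_v$ and $N$
is the product of the coordinates. Take $\omega=(\z,1,\dots,1)$.
\item[(ii)] \emph{We have $\z=c^pa^i$ for some $c\in k_v^\times$ and
$i\in\Z$.} Take $\omega=c\,\alpha^i$. Both $\omega^p$ and $N(\omega)$ are
equal to $c^pa^i=\z$.
\end{itemize}
In each case $N(\omega)=\z$ and $\omega^{p^2}=1$. Since $p^2$ divides $q$,
we conclude by \eqref{crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
(a) Let $T$ be a torus of dimension $r<p-1$ over an arbitrary number field
$k$, and let $F$ be its minimal splitting field, so that $\Gal(F/k)$ embeds
in $\GL_r(\Z)$. A rational matrix of order $p$ has a primitive $p$--th root
of unity as an eigenvalue, so its size is at least $p-1$. Hence $\Gal(F/k)$
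has no element of order $p$, and $[F:k]$ is prime to $p$.

Let $P\in T(k)$ be locally divisible by $q=p^n$. Over $F$ we have
$T[q]\simeq\mu_q^r$, on which $H_F$ acts by scalars. By Lemma
\ref{lem:cheb}, $H_F$ therefore embeds in $(\Z/q\Z)^\times$, which is
cyclic because $p$ is odd. By the same lemma a generator of $H_F$, and so
all of $H_F$, fixes a point of $X$. Lemma \ref{lem:trace} gives
$P\in qT(k)$.

(b) As in \cite{ACP}, we reach dimension $r$ with a split factor, and take
$T=T_0\times\Gm^{r-p+1}$. By Proposition \ref{prop:point}, for every
$n\geq 2$ the point $(x^{p^n},1,\dots,1)$ is locally divisible by $p^n$ but
is not divisible by $p^n$ in $T(k)$.
\end{proof}

\begin{remark}
The construction borrows two classical ideas. The identity
$N(1-\sqrt[p]{a})=1-a$ is the one behind the Steinberg relation for the
norm residue symbol (see \cite[Chapter XIV]{Serre}). The alternative
between (i) and (ii) imitates the example of Trost and Wang, where one of
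$2$, $-2$, $-1$ is a square at each odd prime.
\end{remark}

\begin{remark}
A small change gives a point that is divisible at \emph{every} place of
$k=\Q(\z)$. Take $a=1-p^p\z$, $\alpha^p=a$ and $x=(1-\alpha)/p$. Put
$b=p^{p-1}$. Since $p^{pj}\leq b^{j+1}$ for $0\leq j\leq p-1$, we have
\[
b^p<N_{k/\Q}(a)=\sum_{j=0}^{p-1}p^{pj}\leq b+b^2+\dots+b^p<(b+1)^p .
\]
So $N_{k/\Q}(a)$ is not a $p$--th power in $\Q$, and the proof of Lemma
\ref{lem:field} applies, with $N(x)=(1-a)/p^p=\z$. Thus \eqref{crit} holds,
and $P=x^q$ is not a $q$--th power in $T_0(k)$. It remains to check that
(i) or (ii) holds at each place $v$.
\begin{itemize}
\item If $v$ is finite and $v\nmid pa$, the argument above is unchanged.
\item If $v$ is infinite, then $k_v=\CC$ and (i) holds.
\item If $v\mid p$, then $f(Y)=Y^p-a$ satisfies
$|f(1)|_v=|p|_v^p<|p|_v^2=|f'(1)|_v^2$, so (i) holds by Hensel's lemma.
\item If $v\mid a$, then $v\nmid p$ and $p^p\z\equiv1 \pmod v$. By Hensel's
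lemma $\z$ is a $p$--th power in $k_v$, so (ii) holds with $i=0$.
\end{itemize}
\end{remark}

\section{Proof of Theorem \ref{thm:2}}\label{sec:2}

In the next two statements $M$ is a free $\Z$--module of rank $r<3(p-1)$
and $\Gamma$ is a finite $p$--subgroup of $\GL(M)$. The first one is a
variant of \cite[Lemma 4]{Ill}.

\begin{lemma}\label{lem:group}
Either $\Gamma$ is cyclic, or it is generated by two commuting elements
$\sigma,\tau$ of order $p$ such that $(\sigma-1)(\tau-1)=0$ on $M$.
\end{lemma}

\begin{proof}
The character of $M\otimes\CC$ is rational, so the set of its irreducible
constituents is stable under Galois conjugation. Let $\chi$ be a
non-trivial constituent. The image of $\Gamma$ in the corresponding
representation has a central element of order $p$, which acts as a
primitive $p$--th root of unity by Schur's lemma. So $\chi$ has at least
$p-1$ conjugates. It follows that the non-trivial constituents form at most
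two Galois orbits, and that $\chi(1)<3$. As $\chi(1)$ is a power of $p$,
the character $\chi$ is linear. If its order is $p^j$, then it has
$p^{j-1}(p-1)\leq r$ conjugates, so $j=1$.

Hence there are homomorphisms $\chi_1,\chi_2:\Gamma\to\mu_p$ such that each
constituent is a power of $\chi_1$ or a power of $\chi_2$. The map
$(\chi_1,\chi_2):\Gamma\to\mu_p\times\mu_p$ is injective, and it is
bijective unless $\Gamma$ is cyclic. If it is bijective, let $\sigma$ and
$\tau$ be the preimages of $(\z_p,1)$ and $(1,\z_p)$. On each constituent
one of them acts trivially, so $(\sigma-1)(\tau-1)=0$.
\end{proof}

\begin{proposition}\label{prop:fixed}
Let $X$ be a principal homogeneous space under $M/qM$, and write $D+m$ for
the translate of $D\in X$ by the class of $m\in M$. Suppose that $\Gamma$
acts on $X$ with $g(D+m)=gD+gm$. If each element of $\Gamma$ fixes a point
of $X$, then some point of $X$ is fixed by all of $\Gamma$.
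\end{proposition}

\begin{proof}
This is clear if $\Gamma$ is cyclic. Otherwise take $\sigma,\tau$ as in
Lemma \ref{lem:group} and put $s=\sigma-1$, $t=\tau-1$, $\rho=\sigma\tau$.
From $st=0$ we get $\sigma t=t$ and $\rho-1=s+t$.

Let $D$, $D+w$, $D+y$ be points fixed by $\sigma$, $\tau$, $\rho$
respectively, with $w,y\in M$. Then $\tau D=D-tw$, and so
$\rho D=\sigma(D-tw)=D-tw$. On the other hand $\rho D=D-(\rho-1)y$. Hence
\[
tw-(\rho-1)y=qm\qquad\text{for some } m\in M .
\]
The operator $\nu=1+\rho+\dots+\rho^{p-1}$ satisfies $\nu(\rho-1)=0$ and
$\nu t=(1+\tau+\dots+\tau^{p-1})t=0$. As $M$ is torsion-free, we get
$\nu m=0$. Therefore $pm=\sum_{i=0}^{p-1}(1-\rho^i)m$ lies in $(\rho-1)M$,
and so does $qm$. Thus $tw=(\rho-1)z=sz+tz$ for some $z\in M$.

The element $u=sz=t(w-z)$ is killed by $1+\sigma+\dots+\sigma^{p-1}$ and is
fixed by $\sigma$. So $pu=0$, and $u=0$. This means that $sz=0$ and
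$tz=tw$, so $D+z$ is fixed by both $\sigma$ and $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $K=k(T[q])$ and regard $\Gal(K/k)$ as a subgroup of $\Aut(T[q])$. Let
$M$ be the cocharacter lattice of $T$. Evaluation at $\z_q$ identifies
$M/qM$ with $T[q]$, compatibly with the action of $\Gal(\ov k/k(\z_q))$.
Let $\Delta$ be the finite image of this Galois group in $\GL(M)$. The
reduction of $\Delta$ modulo $q$ is then $\Gal(K/K\cap k(\z_q))$, whose
index in $\Gal(K/k)$ is prime to $p$ by hypothesis. Let $\Gamma$ be a
$p$--Sylow subgroup of $\Delta$, let $\ov\Gamma$ be its reduction modulo
$q$, and let $F\subseteq K$ be the fixed field of $\ov\Gamma$. Then $[F:k]$
is prime to $p$.

Let $P\in T(k)$ be locally divisible by $q$, and let $X$ and $H_F$ be as in
Section \ref{prelim}. By Lemma \ref{lem:cheb} the restriction map
$H_F\to\Gal(K/F)=\ov\Gamma$ is an isomorphism. So $\Gamma$ acts on $X$
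through $\ov\Gamma\simeq H_F$, compatibly with its action on $M/qM$. By the
same lemma each element of $\Gamma$ has a fixed point. Proposition
\ref{prop:fixed} gives a point of $X$ fixed by all of $H_F$, and Lemma
\ref{lem:trace} gives $P\in qT(k)$.
\end{proof}

\end{document}
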